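\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\osc}{osc}

\title{A Simple Proof of Nash Equilibrium in a Scrip System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorem of Friedman, Halpern, and Kash that a scrip system with patient agents has a nontrivial Nash equilibrium in threshold strategies is given a short proof. An agent's payoff is shown to equal an explicit quadratic polynomial in the balances, up to a constant and a small error, and the equilibrium condition is read off from the polynomial. The equilibrium is exact and subgame perfect, for every number of agents and every initial allocation. A separate short argument gives the maximum-entropy distribution of money, and an approximate equilibrium, when the money supply grows with the population.
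\end{abstract}

\section{Introduction}

A peer-to-peer network depends on its members doing work for one another, and each member would prefer that the others do it. A scrip system addresses this by charging a token for each service. Tokens have no value outside the system, so it must be shown that a rational agent will work to get one.

Friedman, Halpern, and Kash \cite{FHK} introduced a model for this question, with $n$ agents, $M$ dollars of scrip, and discount factor $\delta$. Their main result (Theorem~4.2 of \cite{FHK}) says that for every $M$ there are $\delta^*<1$ and $n^*$ such that, whenever $\delta>\delta^*$ and $n>n^*$, there is a Nash equilibrium in which all agents use the same positive integer threshold, working exactly when their balance is below it. Their argument has three stages. The distribution of money concentrates around the one of maximum entropy. A single agent then faces approximately a Markov decision process, which has an optimal threshold policy. Finally, the best-response curve crosses the diagonal. The first two stages are only sketched. The journal version \cite{KFH} allows several types of agents and obtains $\epsilon$-Nash equilibria, using relative entropy, monotonicity of best replies, and Tarski's fixed-point theorem.

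Related models have been analyzed in other ways. Berentsen \cite{Ber} and Xu, van der Schaar, and Zame \cite{XSZ} work with a continuum of agents, where the distribution of money does not fluctuate. Closest to our main argument are Johnson, Simchi-Levi, and Sun \cite{JSS} and Bo, Dawande, and Janakiraman \cite{BDJ}. They show that always trading is an equilibrium for a given finite population of patient agents, with a focus on the rule that gives each job to the poorest volunteer. Thus the idea of considering that strategy is not new. Neither is the use of the sum of squared balances as a potential function (see, e.g., \cite{AKTZ}), or the comparison of discounted with undiscounted payoffs, which goes back to Blackwell \cite{Bla}.

In this paper, we observe that when everyone volunteers in the model of \cite{FHK}, the undiscounted problem has a closed-form solution. It shows that an agent values holding a dollar, rather than letting someone else hold it, at more than the cost of a job. One inequality then shows that mild discounting cannot erase the margin, however large $n$ is. This proves the theorem exactly as stated, and even with $n^*=1$. It needs no concentration estimate, no theory of threshold policies, and no fixed-point argument.

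The theorem fixes $M$ before $n$, but \cite{FHK} is also concerned with systems in which $M/n$ is fixed. We treat these as well. There we obtain a threshold that depends on $M$ and $n$ only through their ratio, and an equilibrium that is approximate, as in \cite{KFH}.

Section~\ref{sec:model} recalls the model. Section~\ref{sec:non} computes payoffs when everyone volunteers, and Section~\ref{sec:strat} deduces the theorem. Section~\ref{sec:scale}, which is independent of those two sections, deals with a fixed ratio. Section~\ref{sec:conc} concludes.

\section{The Model}\label{sec:model}

There are $n\ge2$ agents and $M\ge1$ dollars. A \emph{state} is a vector $s=(s_1,\dots,s_n)$ of nonnegative integer balances with sum $M$. In each round $t=0,1,\dots$, a uniformly random agent requests service. Each of the others is able to provide it with probability $\beta>0$, independently, and decides whether to volunteer. If there are able volunteers, one of them is hired uniformly at random. He bears a cost $\alpha\in(0,1)$, and the requester gains utility $1$ and pays him a dollar if he has one. A round lasts $1/n$ units of time, so an agent whose utility in round $t$ is $u_t$ has payoff
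\[
\E\sum_{t\ge0}\theta^tu_t,\qquad\text{where }\theta=\delta^{1/n}.
\]
This is the game $G(n,\delta)$.

Under the \emph{threshold strategy} $S_k$, an agent volunteers if and only if the requester has money and his own balance is below $k$. We allow a deviating agent to use the whole history, including all balances. A profile is an \emph{$\epsilon$-Nash equilibrium} if no deviation gains more than $\epsilon$.

By symmetry, only deviations by agent 1 need be considered. Serving a requester who has no money costs $\alpha$ and changes no balance. It cannot help against threshold strategies, so we assume that agent 1 never does it.

We write $e_a$ for the $a$th unit vector, and $\osc f=\max f-\min f$.

\section{The Game When Everyone Volunteers}\label{sec:non}

Suppose that everyone plays $S_M$. If the requester has a dollar, every other agent has fewer than $M$ and so volunteers. The dollar is spent with probability $q=1-(1-\beta)^{n-1}\ge\beta$, and goes to a uniformly random other agent. The state is therefore a Markov chain with transition operator $P=I+(q/n)L$, where
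\[
Lf(s)=\frac1{n-1}\sum_{a:\,s_a>0}\ \sum_{c\ne a}\bigl(f(s-e_a+e_c)-f(s)\bigr).
\]
We use the following functions of the state:
\begin{itemize}
\item $x=s_1$ is agent 1's balance, and $R$ is the number of agents with money;
\item $b$ is $1$ if $x>0$ and $0$ otherwise, and $w=(R-b)/(n-1)$;
\item $Q=\frac12\sum_as_a^2$.
\end{itemize}
In one round agent 1 buys with probability $qb/n$ and works with probability $qw/n$. His expected utility for the round is thus $(q/n)(b-\alpha w)$, and $Lx=w-b$.

The key point is that $Lx$ and $LQ$, like $b-\alpha w$, are affine functions of $b$ and $R$. So a combination of $x$ and $Q$ has a drift that cancels the utility up to a constant. Put
\[
N=M+n-1,\qquad \mu=\frac{(1-\alpha)(n-1)}{N},\qquad
h=\alpha x+\frac{\mu}{n}\,(Nx-Q).
\]

\begin{lemma}\label{lem:h}
The function $b-\alpha w+Lh$ is constant. Moreover, if $s$ is an allocation of $M-1$ dollars and $c\neq1$, then
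\[
h(s+e_1)-h(s+e_c)\ge\alpha+\mu .
\]
\end{lemma}

\begin{proof}
A payment from $a$ to $c$ changes $Q$ by $s_c-s_a+1$. Hence
\[
LQ=\sum_{a:\,s_a>0}\Bigl(\frac{M-s_a}{n-1}-s_a+1\Bigr)=\frac{NR-nM}{n-1},
\qquad Lx=\frac{R-nb}{n-1}.
\]
So $L(Nx-Q)=n(M-Nb)/(n-1)$, and
\[
Lh=\alpha(w-b)+(1-\alpha)(M/N-b)=\alpha w-b+(1-\alpha)M/N .
\]
For the second claim, the difference equals $\alpha+(\mu/n)(N-s_1+s_c)$, and $s_1\le M-1=N-n$.
\end{proof}

We now account for discounting. Let $V(s)$ be agent 1's payoff from state $s$, and define
\[
A=(1-\theta)\sum_{t\ge0}\theta^tP^t,\qquad
\rho=\frac{n(\delta^{-1/n}-1)}{q}\le\frac{1-\delta}{\beta\delta}.
\]
The inequality is Bernoulli's. The operator $A$ takes averages, so it preserves inequalities and constants.

\begin{lemma}\label{lem:V}
We have $\theta V=h-Ah+\text{constant}$, and
\[
\osc Ah\le M^2\Bigl(\rho+\frac2{n-1}\Bigr).
\]
\end{lemma}

\begin{proof}
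Substituting $P=I+(q/n)L$ in $A=(1-\theta)I+\theta AP$ gives
\begin{equation}\label{eq:AL}
AL=\rho\,(A-I).
\end{equation}
By definition, $\theta V=A(b-\alpha w)/\rho$. By Lemma~\ref{lem:h}, this is a constant plus $-ALh/\rho=h-Ah$.

Next, $b=w-Lx$, so \eqref{eq:AL} gives
\[
Ab=Aw+\rho\,(x-Ax)\le\frac M{n-1}+\rho M .
\]
The coefficient of $x$ in $h$ is $\alpha+(1-\alpha)(n-1)/n\le1$, and $0\le Q\le M^2/2$. Thus $-M^2/(2n)\le h\le x\le Mb$. Applying $A$ yields
\[
-\frac{M^2}{2n}\le Ah\le M^2\Bigl(\rho+\frac1{n-1}\Bigr).\qedhere
\]
\end{proof}

\section{The Game Under Strategic Play}\label{sec:strat}

An agent who declines a job saves $\alpha$, and the dollar ends up with someone else. The two lemmas say that this is a bad bargain once $\osc Ah$ is below the margin $\mu$.

\begin{theorem}\label{thm:main}
For every $M\ge1$ there is a $\delta^*<1$, depending only on $M$, $\alpha$, and $\beta$, with the following property. For all $\delta>\delta^*$, all $n\ge2$, and every initial state, the profile in which all agents play $S_M$ is a subgame-perfect Nash equilibrium of $G(n,\delta)$.
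\end{theorem}

\begin{proof}
We first arrange that $\osc Ah\le\mu$. Since $\mu\ge(1-\alpha)/(M+1)$, Lemma~\ref{lem:V} shows that this holds whenever
\begin{equation}\label{eq:explicit}
\frac{1-\delta}{\beta\delta}+\frac2{n-1}\le\frac{1-\alpha}{M^2(M+1)}.
\end{equation}
This covers all $n>n^*$ and $\delta>\delta_0$, for suitable $n^*$ and $\delta_0<1$. For each of the finitely many $n\le n^*$, the chain is finite and irreducible. So as $\delta\to1$, $Ah(s)$ tends to the stationary mean of $h$ for every $s$, and $\osc Ah\to0$. One $\delta^*$ therefore works for all $n$. For $\delta>\delta^*$, Lemmas~\ref{lem:h} and~\ref{lem:V} give
\begin{equation}\label{eq:IC}
\theta V(s+e_1)-\theta V(s+e_c)\ge\alpha+\mu-\osc Ah\ge\alpha
\end{equation}
for every allocation $s$ of $M-1$ dollars and every $c\ne1$.

Now consider a round in which an agent $a\neq1$ with money makes a request, and write the state as $s+e_a$. We may suppose that the job goes to the first able volunteer in a uniformly random order. Agent 1's decision then matters only if he is able and precedes all other able agents. In that case, volunteering costs $\alpha$ and leads to $s+e_1$. Declining leads to $s+e_c$, where $c$ is the next able agent, or $c=a$ if there is none. By \eqref{eq:IC}, volunteering maximizes the expectation of $u_t+\theta V(s^{t+1})$, where $s^t$ denotes the state at the start of round $t$.

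Hence, whatever strategy agent 1 uses,
\[
\E\bigl[u_t+\theta V(s^{t+1})\mid\text{history before round }t\bigr]\le V(s^t).
\]
Multiplying by $\theta^t$ and summing shows that no strategy earns more than $V(s^0)$, the payoff of $S_M$. The same argument applies after any history.
\end{proof}

Theorem~\ref{thm:main} contains Theorem~4.2 of \cite{FHK}, with the positive integer threshold $M$, and \eqref{eq:explicit} gives explicit constants for it.

We remark that the choice of threshold is forced by the statement being proved. Put $r=\ln(1/\delta)$, fix $\delta$ with $\alpha(1+r)^M<1$, and suppose that everyone plays $S_k$ with $1\le k<M$. As $n\to\infty$, agent 1 is hired with probability $O(n^{-2})$ per round. His payoff from $x$ dollars therefore tends to $\sum_{l=1}^x(1+r)^{-l}$, uniformly in the other balances. With positive probability he has the chance of a paid job while holding $k$ dollars, and taking it gains $(1+r)^{-k-1}-\alpha+o(1)>0$. So for large $n$, no positive threshold below $M$ is an equilibrium.

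\section{Scalability}\label{sec:scale}

The bound $\delta^*$ in Theorem~\ref{thm:main} depends on $M$. We now fix $m>0$, take $M=mn$ (for those $n$ making this an integer), and ask for a threshold and a discount factor that do not change as $n$ grows.

Fix an integer $k>m$. The distribution on $\{0,\dots,k\}$ proportional to $\lambda^j$ has a mean that increases strictly from $0$ to $k$ as $\lambda$ runs over $(0,\infty)$. Let $\lambda_k$ be the value at which the mean is $m$, and let $d^*$ be the resulting distribution. For fixed $\lambda$ the mean increases with $k$, so
\begin{equation}\label{eq:mono}
\lambda_{k+1}\le\lambda_k .
\end{equation}
Since $\ln d^*(j)$ is affine in $j$, every other distribution $d$ on $\{0,\dots,k\}$ with mean $m$ has entropy less than $-\sum_j d(j)\ln d^*(j)=-\sum_j d^*(j)\ln d^*(j)$, by Gibbs' inequality. So $d^*$ is the maximum-entropy distribution of \cite{FHK}.

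For a state $s$, let $d^s(j)$ be the fraction of agents $a$ with $\min(s_a,k)=j$. Both $d^s$ and $d^*$ lie in the compact convex set $\Delta$ of distributions with $d(k)\le m/k$. On $\Delta$, define the Lipschitz functions
\[
\lambda(d)=\frac{1-d(0)}{1-d(k)},\qquad J_j(d)=\lambda(d)\,d(j)-d(j+1)\quad(0\le j<k).
\]
Then $\lambda(d^*)=\lambda_k$, and $d^*$ is the only distribution with mean $m$ at which all the $J_j$ vanish. We write $\|\cdot\|$ for the Euclidean norm.

We first recover Theorem~3.1 of \cite{FHK}. The symmetry of the chain is their observation; we replace their counting of states by a second moment.

\begin{theorem}\label{thm:entropy}
Fix $\epsilon>0$ and let $n$ be sufficiently large. If everyone plays $S_k$, starting with no balance above $k$, then $\Pr(\|d^{s^t}-d^*\|<\epsilon)>1-\epsilon$ for all sufficiently large $t$.
\end{theorem}

\begin{proof}
Consider the chain on the states with no balance above $k$. A payment and its reversal have the same probability, since in each case the willing agents are the recipient and the same third parties. The chain is irreducible: to move from $s$ toward $s'$, let an agent with $s_a>s'_a$ pay one with $s_c<s'_c$. It is aperiodic once $M\le k(n-1)$, since a state with a zero balance can repeat. So the law of $s^t$ tends to the uniform distribution.

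Let $s$ be uniform, fix $j<k$, and put
\[
\psi_{ac}=\mathbf 1[s_a=j,\ s_c>0]-\mathbf 1[s_a=j+1,\ s_c<k],
\]
so that $(1-d^s(k))J_j(d^s)=n^{-2}\sum_{a,c}\psi_{ac}$. For $a\ne c$, a payment from $c$ to $a$ is a bijection from the first event to the second that fixes all other balances. Hence $\E[\psi_{ac}\psi_{a'c'}]=0$ unless $a=c$ or $\{a',c'\}$ meets $\{a,c\}$, which leaves at most $5n^3$ quadruples. Thus
\[
\E\,J_j(d^s)^2\le\frac{5}{n(1-m/k)^2}.
\]
Since $d^s$ has mean $m$, compactness gives $d^s\to d^*$ in probability as $n\to\infty$.
\end{proof}

Near $d^*$, an agent has chances to spend at rate $1$ and to earn at rate $\lambda_k$. The next lemma chooses $k$ and solves the optimality equation for these rates. Working with the marginal value $D(x)$ of the $x$th dollar is standard (see, e.g., \cite{XSZ}), and the choice of $k$ is a one-dimensional form of the monotonicity argument of \cite{KFH}. As before, $r=\ln(1/\delta)$.

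\begin{lemma}\label{lem:k}
There is a $\delta^*<1$, depending only on $m$ and $\alpha$, such that for each $\delta\in(\delta^*,1)$ there are an integer $k>m$ and a bounded function $v$ on the nonnegative integers with the following properties. Setting $D(0)=1$ and $D(x)=v(x)-v(x-1)$ for $x\geq1$, we have $D(x)\ge\alpha$ for $x\le k$, $D(x)\le\alpha$ for $x>k$, and
\begin{equation}\label{eq:bell}
r\,v(x)=1-D(x)+\lambda_k\bigl(D(x+1)-\alpha\bigr)^+\qquad(x\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Define $g_j=g_j(\lambda)$ by $g_{-1}=g_0=1$ and
\[
g_{j+1}-g_j=r\,g_j+\lambda\,(g_j-g_{j-1}).
\]
By induction, these differences are polynomials in $r$ and $\lambda$ that have nonnegative coefficients and vanish at $r=0$. So, for $j\geq0$, $g_j$ is nondecreasing in $\lambda$, is at least $(1+r)^j$, and tends to $1$ as $r\to0$.

Choose $\delta^*$ so that $k=\lfloor m\rfloor+1$ satisfies $\alpha g_k(\lambda_k)\le1$ for all $\delta>\delta^*$. Given $\delta$, let $k$ be the largest integer above $m$ that satisfies this inequality. It exists because $g_k\ge(1+r)^k$. By \eqref{eq:mono},
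\[
\alpha g_k(\lambda_k)\le1<\alpha g_{k+1}(\lambda_{k+1})\le\alpha g_{k+1}(\lambda_k).
\]
Take $\lambda=\lambda_k$. We can then choose $\tau\in[0,1]$ so that
\begin{equation}\label{eq:D}
D(x)=\alpha\bigl((1-\tau)\,g_{k-x}+\tau\,g_{k-x+1}\bigr)\qquad(0\le x\le k)
\end{equation}
has $D(0)=1$. For $x>k$ put $D(x)=D(x-1)/(1+r)$. Since $g_j\ge1$ and $D(k)=\alpha(1+\tau r)$, the required inequalities hold. Moreover, for all $x\ge1$,
\[
rD(x)=D(x-1)-D(x)+\lambda_k\bigl[(D(x+1)-\alpha)^+-(D(x)-\alpha)^+\bigr].
\]
For $x\le k$ this is the recurrence for $g$, because the right side of \eqref{eq:D} equals $\alpha$ at $x=k+1$. For $x>k$ it is the definition of $D$. So the function $v$ defined by \eqref{eq:bell} has increments $D(x)$, and it is bounded because $D$ is.
\end{proof}

It remains to return to the finite game. We need only that a system started near $d^*$ stays near it for a while, whatever one agent does. This is an estimate of the kind used by Kurtz \cite{Kur}.

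\begin{theorem}\label{thm:ratio}
Let $\delta$ and $k$ be as in Lemma~\ref{lem:k}. For every $\epsilon>0$ there are $\eta>0$ and $n^*$ with the following property. If $n>n^*$, $M=mn$, and the initial state $s$ has no balance above $k$ and satisfies $\|d^s-d^*\|\le\eta$, then the profile in which all agents play $S_k$ is an $\epsilon$-Nash equilibrium of $G(n,\delta)$.
\end{theorem}

\begin{proof}
Let agent 1 use any strategy. Write $x_t$ for his balance and $d_t=d^{s^t}$. All constants below depend only on $m,\alpha,\beta,\delta$. A requester with money faces $n(1-d_t(k))+O(1)$ willing agents, and $1-d_t(k)\ge1-m/k$. So the chance that none is able is $O(1/n)$. Conditional on the history before round $t$:
\begin{itemize}
\item agent 1, if he has money, buys with probability $1/n+O(n^{-2})$;
\item he is hired with some probability $p_t\le\bar p_t$, where $\bar p_t=\lambda(d_t)/n+O(n^{-2})$ is the probability if he volunteers;
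\item for $j<k$, some other agent's balance goes from $j$ to $j+1$ with probability $\lambda(d_t)d_t(j)+O(1/n)$, and from $j+1$ to $j$ with probability $d_t(j+1)+O(1/n)$.
\end{itemize}
Thus $d_{t+1}-d_t$ has norm $O(1/n)$ and conditional mean $F(d_t)/n+O(n^{-2})$, where $F_j=J_{j-1}-J_j$ and $J_{-1}=J_k=0$. Since $F$ is Lipschitz and $F(d^*)=0$, the quantity $z_t=\E\|d_t-d^*\|^2$ satisfies $z_{t+1}\le(1+C/n)z_t+C/n^2$ for some constant $C$. Therefore
\begin{equation}\label{eq:stay}
z_t\le e^{Ct/n}(\eta^2+1/n).
\end{equation}

Now $\theta=1-r/n+O(n^{-2})$. Writing $y_t=D(x_t+1)-\alpha$ and using \eqref{eq:bell},
\begin{align*}
\E\bigl[u_t+\theta v(x_{t+1})-v(x_t)\mid\text{history}\bigr]
&=\frac{1-D(x_t)-r\,v(x_t)}{n}+p_ty_t+O(n^{-2})\\
&=p_ty_t-\frac{\lambda_k}{n}\,y_t^++O(n^{-2}).
\end{align*}
We have $p_ty_t\le\bar p_ty_t^+$, and by Lemma~\ref{lem:k} equality holds under $S_k$. So the conditional expectation is at most $C'(\|d_t-d^*\|/n+n^{-2})$ for some constant $C'$. Under $S_k$ the same bound holds for its absolute value.

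Multiply by $\theta^t=e^{-rt/n}$, take expectations, and sum, so that the terms involving $v$ telescope. For any $T>0$, use \eqref{eq:stay} when $t\le Tn$ and $\|d_t-d^*\|\le2$ when $t>Tn$. It follows that every strategy earns at most $v(x_0)+\xi$, and $S_k$ earns at least $v(x_0)-\xi$, where
\[
\xi=O\bigl(e^{-rT}+e^{CT/2}(\eta+n^{-1/2})\bigr).
\]
Choosing first $T$, and then $\eta$ and $n^*$, makes $2\xi\le\epsilon$.
\end{proof}

By Theorem~\ref{thm:entropy}, a large system playing $S_k$ eventually meets the condition on the initial state with probability close to $1$. The threshold depends only on $\alpha$, $\delta$, and $M/n$, in line with the scaling rule proposed in \cite{FHK}.

\section{Conclusion}\label{sec:conc}

The existence theorem of \cite{FHK} follows from computing the drift of two functions, an agent's balance and the sum of the squared balances, together with one bound on the effect of discounting. The proof gives an exact equilibrium from any initial state.

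Two questions are not settled here:
\begin{itemize}
\item When $M/n$ and $\delta$ are fixed and $n$ grows, our equilibrium is only approximate, it starts near the steady state, and $n^*$ depends on $\delta$ and $\epsilon$. We do not claim that an exact threshold equilibrium exists in that regime.
\item Like \cite{FHK}, we have assumed identical agents. It would be useful to know whether the function $h$ has an analogue for the heterogeneous populations of \cite{KFH}.
\end{itemize}

\end{document}
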